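\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-\baselineskip}%
{0.1\baselineskip}{\normalfont\normalsize\bfseries}}
\makeatother
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\ZZ{\mathbb Z}
\def\HH{{\cal H}_0}
\def\la{\langle}
\def\ra{\rangle}
\def\Im{\operatorname{Im}}
\def\qed{\hfill$\square$\par}

\begin{document}

\centerline{\bf A SHORT PROOF OF LOCALIZATION IN A LANDAU BAND}
\centerline{\bf WITH ARBITRARILY DISPLACED DELTA IMPURITIES}
\vskip 0.5truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bfseries Abstract}
\noindent
We study the lowest Landau band of an electron in a random potential with one delta impurity
in each square of a lattice. Pul\'e and Scrowston proved by multiscale analysis that, for
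random strengths and positions and a strong magnetic field, the spectrum is pure point, the
Landau level is infinitely degenerate and all other eigenfunctions decay exponentially. We
give a short, self-contained proof of their theorem by fractional moments. It rests on two
estimates for clusters of impurities, both of which are uniform as the impurities of a cluster
merge. Randomness of the positions is not needed, and the decay rate obtained is proportional
to the field.

\section{Introduction}

The theory of the Integer Quantum Hall Effect has motivated much work on the Landau
Hamiltonian with a random potential. For potentials of non-zero range and strong fields,
localization is known at the edges of the Landau bands$^{1-3}$. For point scatterers one can
also reach the interior of a band. Dorlas, Macris and Pul\'e determined the nature of the
spectrum for scatterers of random strength on a lattice, first in the single band
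approximation$^4$ and then in the lower bands of the full Hamiltonian$^5$, where they used the
fractional moment method of Aizenman and Molchanov$^6$.

Pul\'e and Scrowston$^7$ extended the single band result to impurities placed at random, one
in each unit square. Up to four impurities can then be arbitrarily close to each other. They
report that fractional moments suffice when the impurities are kept apart by corridors$^8$,
but that they could not use them in general. Their proof, the only one that we know of, uses a
long range version$^1$ of the multiscale theorem of von Dreifus and Klein$^9$. To verify its
hypotheses they need three Wegner type estimates, for different ranges of the energy and the
length scale. One of these depends on a delicate lower bound for the Gram determinant of four
coherent states.

Here we show that fractional moments do apply to the general case, with a single argument for
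all energies. As in Ref.~7 we group the impurities into clusters of at most four. The Gram
matrix of the coherent states of a cluster becomes singular when two impurities merge. We
therefore never expand in these states, and use only the subspace which they span. Two facts
then hold however close the impurities within a cluster may be. First, the subspaces of
different clusters are almost orthogonal (Lemma 3.2). This follows from Newton's interpolation
formula. Second, the $T$-matrix of a cluster has a fractional moment which is bounded uniformly
in the energy (Lemma 4.1). This follows by scaling all the strengths in the cluster together.
No multiscale analysis, Wegner estimate, determinant bound or generalized eigenfunction
expansion is required. The first fact also gives the degeneracy of the Landau level, which in
Refs 5 and 7 is obtained from the growth of a Weierstrass product.

The other ideas are known. Close exponentials are grouped into subspaces, with the help of
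divided differences, in the theory of Riesz bases; see Avdonin and Ivanov$^{10}$. The
decoupling and iteration in Section 4 follow Ref.~6, in the form given by Elgart, Shamis and
Sodin$^{11}$ for non-monotone potentials. In particular Lemma 4.2 is a simple case of their
reverse H\"older inequality. Section 5 is the rank one argument of Simon and Wolff$^{12}$ and
of Delyon, L\'evy and Souillard$^{13}$; that rank one theory also gives simple eigenvalues was
shown for the Anderson model by Simon$^{14}$. We include proofs of all that we use from these
works.

Section 2 describes the model and the clusters. In Section 3 we state the theorem, prove the
almost orthogonality and the degeneracy of the Landau level, and formulate a resolvent
estimate. This estimate is proved in Section 4, and in Section 5 we deduce localization from
it.

\section{Definition of the Hamiltonian and of the Clusters}

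Let $\kappa=B/4\ge1$, where $B$ is the magnetic field. The lowest Landau level $\HH$ consists
of those $\phi\in L^2(\CC)$ for which $\phi(z)e^{\kappa|z|^2}$ is entire. The coherent states
$$
f_x(z)=\sqrt{2\kappa/\pi}\,\exp\left[2\kappa\bar xz-\kappa|x|^2-\kappa|z|^2\right],
\qquad x\in\CC,
$$
are unit vectors in $\HH$, and for $\phi\in\HH$ and $x,y\in\CC$,
\begin{equation}\label{repr}
\la f_x,\phi\ra=\sqrt{\frac{\pi}{2\kappa}}\;\phi(x),\qquad
|\la f_x,f_y\ra|=e^{-\kappa|x-y|^2}.
\end{equation}

For $n\in\ZZ[i]$ let $B_n=n+[-\frac12,\frac12)^2$. A {\sl configuration} is a family
$\zeta=(\zeta_n)_{n\in I}$ with $I\subset\ZZ[i]$ and $\zeta_n\in B_n$. We allow empty squares
because in Section 5 we shall remove an impurity. The strengths $\omega_n$ are independent
random variables with a common distribution $\mu$, which is supported in $[-R,R]$ and has a
density bounded by $\rho_b$. Expectation over the strengths is denoted by $\EE$. The
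Hamiltonian is the operator on $\HH$ given by
\begin{equation}\label{ham}
H=\sum_{n\in I}\omega_n\,|f_{\zeta_n}\ra\la f_{\zeta_n}|.
\end{equation}
The model of Ref.~7 is the special case in which $I=\ZZ[i]$, the support of $\mu$ is an
interval containing $0$, and the displacements $\zeta_n-n$ are i.i.d., independent of $\omega$,
with a bounded density.

We write $C$ for constants depending at most on $R$ and $\rho_b$, and $C_\kappa$ for constants
which may depend also on $\kappa$. None of them depends on the configuration. Since each square
holds at most one impurity,
\begin{equation}\label{count}
\sum_{n}e^{-|\zeta_n-x|}\le C\qquad\text{for all }x\in\CC .
\end{equation}
By (\ref{repr}), (\ref{count}) and Schur's test, the Gram matrix of the $f_{\zeta_n}$ is bounded
on $l^2(I)$. Hence (\ref{ham}) converges strongly, in any order, to a self-adjoint operator with
$\|H\|\le C$.

From now on we put $m=\kappa/600$ and assume that $m\ge2$. By (\ref{count}), for all $x\in\CC$,
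\begin{equation}\label{delta}
\sum_{n:\,|\zeta_n-x|\ge1/4}e^{-m|\zeta_n-x|}\le\delta,\qquad\text{where }\ \delta=Ce^{-m/4}.
\end{equation}
Note that $\delta\to0$ as $\kappa\to\infty$.

Join two impurities if their distance is less than $1/4$, and call the connected components of
the resulting graph {\sl clusters}. Apart from the constants, the next observation is Lemma 4.6
of Ref.~7.

{\bf Lemma 2.1}: {\sl A cluster has at most four points and diameter less than $1$. Distinct
clusters are at distance at least $1/4$.}

{\bf Proof}: A connected set of at most five impurities has diameter less than $1$. It therefore
meets at most two rows and two columns of squares, and so has at most four points. A cluster with
more than four points would contain a connected set of exactly five, which is thus impossible.
The last statement holds by definition.\qed

We denote the clusters by $X_j$ and choose a point $x_j$ in each. For a finite set $X\subset\CC$
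let $Q_X$ be the orthogonal projection onto the span of $\{f_x:x\in X\}$, and put
$$
Q_j=Q_{X_j},\qquad h_j=\sum_{n:\,\zeta_n\in X_j}\omega_n\,|f_{\zeta_n}\ra\la f_{\zeta_n}| .
$$
Then $H=\sum_jh_j$ and $h_j=Q_jh_jQ_j$.

\section{The Nature of the Spectrum of $H$}

Our aim is the following theorem.

{\bf Theorem 3.1}: {\sl There is a $\kappa_0$, depending only on $R$ and $\rho_b$, such that
for $\kappa>\kappa_0$ and every configuration $\zeta$ the following hold almost surely.

(a) The kernel of $H$ is infinite dimensional.

(b) $H$ has no continuous spectrum.

(c) Every eigenvalue $\lambda\ne0$ of $H$ is simple, and its eigenfunction $\psi$ satisfies
$$\sup_{z\in\CC}\ e^{\kappa|z|/300}\,|\psi(z)|<\infty .$$
The same is true if the positions are random and independent of the strengths.}

Since $\kappa/300\ge\kappa^{1/4}$ for large $\kappa$, this contains the main theorem (Theorem
3.2) of Ref.~7, where the decay rate is $\kappa^{1/4}$. We begin with the almost orthogonality
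of the cluster subspaces. No separation is assumed between points of the same set.

{\bf Lemma 3.2}: {\sl Let $\kappa$ exceed a suitable absolute constant. Let $X,Y\subset\CC$
each have at most four points and diameter at most $1$, and suppose that their distance $d$ is
at least $1/4$. Then for all $x\in X$ and $y\in Y$,}
$$
\|Q_XQ_Y\|\le e^{-8m|x-y|}.
$$

{\bf Proof}: Let $r=\kappa^{-1/2}$ and let $X^r$ be the closed $r$-neighbourhood of $X$. We
first show that for $\phi\in\HH$,
\begin{equation}\label{interp}
\|Q_X\phi\|\le C\kappa^{3/2}\sup_{z\in X^r}|\la f_z,\phi\ra| .
\end{equation}
Write $X=\{z_1,\ldots,z_l\}$. Put $\phi_1=\phi$ and, for $1\le k\le l$,
$$
c_k=\la f_{z_k},\phi_k\ra,\qquad
\phi_{k+1}(z)=\frac{\phi_k(z)-c_kf_{z_k}(z)}{z-z_k}.
$$
The numerator is orthogonal to $f_{z_k}$, so it vanishes at $z_k$ and $\phi_{k+1}\in\HH$. With
$p_1=1$ and $p_{k+1}(z)=(z-z_k)p_k(z)$ we obtain Newton's formula
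$$
\phi=\sum_{k=1}^lc_k\,p_kf_{z_k}+p_{l+1}\phi_{l+1},
$$
in which every term belongs to $\HH$. The last term vanishes on $X$, so by (\ref{repr}) it is
annihilated by $Q_X$. Also $|p_k(z)|\le(1+|z-z_k|)^3$ for $k\le l$, and hence
$$
\|p_kf_{z_k}\|^2\le\frac{2\kappa}{\pi}\int_\CC(1+|z|)^6e^{-2\kappa|z|^2}\,d^2z\le C .
$$
Therefore $\|Q_X\phi\|\le C\max_k|c_k|$.

To bound the $c_k$, let $M_k=\sup_{X^r}|\phi_k|$. By (\ref{repr}),
$|c_kf_{z_k}(z)|=|\phi_k(z_k)|e^{-\kappa|z-z_k|^2}\le M_k$. Thus $|\phi_{k+1}(z)|\le2M_k/r$
for $z\in X^r$ with $|z-z_k|\ge r$, and in particular on the circle $|z-z_k|=r$. On the disc
bounded by this circle $|f_{z_k}|$ varies by a factor $e$. The maximum principle for the entire
function $\phi_{k+1}/f_{z_k}$ therefore gives $|\phi_{k+1}|\le2eM_k/r$ on the disc. So
$M_{k+1}\le2e\sqrt\kappa\,M_k$, and for $k\le l\le4$,
$$
|c_k|\le\sqrt{\frac{\pi}{2\kappa}}\,M_k
\le(2e\sqrt\kappa)^3\sup_{z\in X^r}|\la f_z,\phi\ra| .
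$$
This proves (\ref{interp}).

Now apply (\ref{interp}) to $Q_Y\phi$, use $|\la f_z,Q_Y\phi\ra|\le\|Q_Yf_z\|\,\|\phi\|$, and
apply (\ref{interp}) again, with $Y$ in place of $X$, to $f_z$. If $r\le1/32$ then $X^r$ and
$Y^r$ are at distance at least $3d/4$, and we get
$$
\|Q_XQ_Y\|\le C\kappa^3\sup_{z\in X^r,\,z'\in Y^r}e^{-\kappa|z-z'|^2}
\le C\kappa^3e^{-9\kappa d^2/16}\le C\kappa^3e^{-\kappa/256}\,e^{-\kappa d^2/2}.
$$
For large $\kappa$ this is at most $e^{-\kappa d^2/2}$. Finally $|x-y|\le d+2\le9d\le36d^2$, so
that $\kappa d^2/2\ge\kappa|x-y|/72\ge8m|x-y|$.\qed

From now on $\kappa$ is so large that Lemma 3.2 holds and $\delta\le1/2$. Then
\begin{equation}\label{orth}
\|Q_jQ_k\|\le e^{-8m|x_j-x_k|}\quad(j\ne k),\qquad
\|Q_jf_y\|\le e^{16m}e^{-8m|x_j-y|}\quad(y\in\CC).
\end{equation}
The second bound is trivial if $|x_j-y|\le2$, and otherwise follows from the lemma with
$Y=\{y\}$. We can now prove part (a) of the theorem.

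{\bf Lemma 3.3}: {\sl For all $\omega$ and $\zeta$ the kernel of $H$ is infinite dimensional.}

{\bf Proof}: Let $Q$ be the projection onto the closed span of all the $f_{\zeta_n}$. Since
$H(1-Q)=0$, it is enough to show that $1-Q$ has infinite rank. For a finite sum
$\phi=\sum_j\phi_j$ with $\phi_j=Q_j\phi_j$, (\ref{orth}) and (\ref{delta}) give
$$
\|\phi\|^2\ge\sum_j\|\phi_j\|^2-\sum_{j\ne k}\|Q_jQ_k\|\,\frac{\|\phi_j\|^2+\|\phi_k\|^2}2
\ge\frac12\sum_j\|\phi_j\|^2 .
$$
For each $n\in\ZZ[i]$, at least one of the two points $n\pm\frac14$ is at distance at least
$1/4$ from every impurity. Call it $y_n$. By Lemma 3.2 and (\ref{delta}),
$$
|\la f_{y_n},\phi\ra|\le\sum_j\|Q_jf_{y_n}\|\,\|\phi_j\|\le\delta\sqrt2\,\|\phi\|
\le\|\phi\|/\sqrt2 .
$$
Hence $\|(1-Q)f_{y_n}\|^2\ge1/2$ for all $n$. By (\ref{repr}) the coherent states are total in
$\HH$ and $f_{y_n}\to0$ weakly as $|n|\to\infty$. So $1-Q$ cannot have finite rank.\qed

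Parts (b) and (c) will follow from a bound on the resolvent in the weighted norm
\begin{equation}\label{norm}
N_x(\phi)=\sup_{y\in\CC}\ e^{2m|y-x|}\,|\la f_y,\phi\ra| ,\qquad x\in\CC,\ \phi\in\HH .
\end{equation}
This may be infinite. It is lower semicontinuous on $\HH$, being a supremum of continuous
functions, and $\|\phi\|\le C_\kappa N_x(\phi)$ by (\ref{repr}).

{\bf Theorem 3.4}: {\sl There is a $\kappa_0$, depending only on $R$ and $\rho_b$, such that
for $\kappa>\kappa_0$, every configuration, every $x\in\CC$ and every $w\in\CC\setminus\RR$,}
$$
\EE\left\{N_x\big((H-w)^{-1}f_x\big)^{1/4}\right\}\le C_\kappa|w|^{-1/4}.
$$

To prove this we pass to a system of equations indexed by the clusters. Fix $\zeta$, $x$ and
$w$, and put
$$
u=(H-w)^{-1}f_x,\qquad v_j=h_ju,\qquad T_j=(w-h_j)^{-1}h_j .
$$
Up to a factor $w$, $T_j$ is the $T$-matrix of the $j$-th cluster. The equation for $u$ reads
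\begin{equation}\label{u}
wu=\sum_kv_k-f_x .
\end{equation}
Applying $h_j$ and moving the term $k=j$ to the left, we find that
$v_j=T_j\big(\sum_{k\ne j}v_k-f_x\big)$. Since $T_j=T_jQ_j$ and $v_k=Q_kv_k$, it follows that
\begin{equation}\label{system}
\|v_j\|\le\|T_j\|\Big(\|Q_jf_x\|+\sum_{k\ne j}\|Q_jQ_k\|\,\|v_k\|\Big).
\end{equation}

\section{Proof of the Resolvent Estimate}

We need two lemmas in order to average (\ref{system}). Let $\EE_j$ denote expectation over the
strengths in the cluster $X_j$, the others being fixed. Both lemmas use the elementary bound
\begin{equation}\label{elem}
\int_J|t-c|^{-1/2}\,dt\le4\sqrt R ,
\end{equation}
valid for all $c\in\CC$ and all real intervals $J$ of length $2R$.

{\bf Lemma 4.1}: {\sl For all $j$,} $\ \EE_j\|T_j\|^{1/2}\le C$.

{\bf Proof}: Let $X_j$ have $l\le4$ points. Write the vector of their strengths as $t\theta$,
with $\theta$ in the unit sphere $S^{l-1}$ and $0\le t\le2R$. Since $h_j$ is linear in the
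strengths, its non-zero eigenvalues are $tE_\alpha(\theta)$, where the $E_\alpha(\theta)$ are at
most four non-zero numbers independent of $t$. By the spectral theorem,
$$
\|T_j\|^{1/2}\le\sum_\alpha\left|\frac{tE_\alpha(\theta)}{w-tE_\alpha(\theta)}\right|^{1/2}
=\sum_\alpha\frac{t^{1/2}}{|t-w/E_\alpha(\theta)|^{1/2}} .
$$
The energy and the positions enter only through the points $w/E_\alpha(\theta)$, and
(\ref{elem}) is uniform in these. Integrating in polar coordinates we obtain
$$
\EE_j\|T_j\|^{1/2}\le\rho_b^l\int_{S^{l-1}}d\theta\,\sum_\alpha\int_0^{2R}
\frac{t^{l-1/2}\,dt}{|t-w/E_\alpha(\theta)|^{1/2}}\le C .
$$
\qed

{\bf Lemma 4.2}: {\sl For $k\ne j$,}
$\ \big(\EE_j\|v_k\|^{1/2}\big)^{1/2}\le C\,\EE_j\|v_k\|^{1/4}$.

{\bf Proof}: Let $\ell(t)=\|p+tq\|$, $t\in\RR$, where $p$ and $q$ are vectors in a Hilbert
space, not both zero. We claim that
\begin{equation}\label{ell}
\max_{|t|\le R}\ell(t)^{1/2}\int\ell^{-1/2}\,d\mu\le C_0,\qquad
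C_0=\sqrt3\,\max(1,4\rho_bR).
\end{equation}
This is clear if $q=0$. Otherwise $\ell^2$ is a non-negative quadratic polynomial, so
$\ell(t)=\|q\|\,|t-c|$ for some $c\in\CC$. If $|c|\ge2R$, then $\ell$ varies by at most a factor
$3$ on $[-R,R]$. If $|c|<2R$, we use $|t-c|\le3R$ and (\ref{elem}). In both cases (\ref{ell})
follows.

Consider $g=\|v_k\|^{1/4}$ as a function of a single strength $t=\omega_n$ with
$\zeta_n\in X_j$. Let $f=f_{\zeta_n}$ and let $G$ be the value of $(H-w)^{-1}$ at $t=0$. The
resolvent identity gives
$$
u=Gf_x-\frac{t\,\la f,Gf_x\ra}{1+t\la f,Gf\ra}\,Gf ,
$$
where the denominator does not vanish because $\la f,Gf\ra\notin\RR$. As $h_k$ does not depend
on $t$, either $g\equiv0$ or $g^4=\ell_1/\ell_2$, with $\ell_1$ and $\ell_2$ of the form just
considered. In the latter case (\ref{ell}), applied to both, gives
$\int g^2d\mu\int g^{-2}d\mu\le C_0^2$, while $\int g^{-2}d\mu\ge(\int g\,d\mu)^{-2}$ by Jensen's
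inequality. So in either case
$$
\Big(\int g^2\,d\mu\Big)^{1/2}\le C_0\int g\,d\mu .
$$
This extends to $l$ of the strengths in $X_j$, with constant $C_0^l$, by induction. Indeed, let
$\EE'$ be the average over one of them and $\EE''$ the average over the other $l-1$. Using
Minkowski's integral inequality in the second step, we have
$$
(\EE''\EE'g^2)^{1/2}\le C_0\big(\EE''(\EE'g)^2\big)^{1/2}
\le C_0\,\EE'\big\{(\EE''g^2)^{1/2}\big\}\le C_0^l\,\EE'\EE''g .
$$
Since $l\le4$ the lemma follows.\qed

{\bf Proof of Theorem 3.4}: Let $a_j=\EE\|v_j\|^{1/4}$. These numbers are bounded in $j$, since
$\|v_j\|\le4R/|\Im w|$. By the Cauchy--Schwarz inequality for $\EE_j$ and the last two lemmas,
there is a constant $K$, depending only on $R$ and $\rho_b$, such that
$$
\EE\|T_j\|^{1/4}\le K,\qquad
\EE\big\{\|T_j\|^{1/4}\|v_k\|^{1/4}\big\}\le Ka_k\quad(k\ne j).
$$
We fix $\kappa_0$ so that for $\kappa>\kappa_0$ the earlier conditions on $\kappa$ hold and
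$K\delta\le1/2$. The fourth root is subadditive, so (\ref{system}) and (\ref{orth}) give
\begin{equation}\label{sub}
a_j\le Ke^{4m}e^{-2m|x_j-x|}+K\sum_{k\ne j}e^{-2m|x_j-x_k|}a_k .
\end{equation}
For $L\ge1$ let $b_j=\min(e^{m|x_j-x|},L)$ and $S=\sup_jb_ja_j$, which is finite. Multiply
(\ref{sub}) by $b_j$, and use $b_j\le e^{m|x_j-x_k|}b_k$ and (\ref{delta}). The result is
$S\le Ke^{4m}+K\delta S$, and hence $S\le2Ke^{4m}$. Letting $L\to\infty$ we obtain
$$
a_j\le C_\kappa e^{-m|x_j-x|}.
$$
Now $|\la f_y,v_j\ra|\le\|Q_jf_y\|\,\|v_j\|$, so that
$N_x(v_j)\le e^{16m}e^{2m|x_j-x|}\|v_j\|$ by (\ref{orth}). Also $N_x(f_x)\le C_\kappa$ by
(\ref{repr}). Therefore, by (\ref{u}),
$$
|w|^{1/4}\,\EE\big\{N_x(u)^{1/4}\big\}
\le C_\kappa\Big(1+\sum_je^{m|x_j-x|/2}a_j\Big)
\le C_\kappa\Big(1+\sum_je^{-m|x_j-x|/2}\Big).
$$
Since $m\ge2$, the last sum is bounded by (\ref{count}).\qed

\section{Proof of Theorem 3.1 parts (b) and (c)}

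We need two standard facts about rank one perturbations$^{12}$, the second of which goes back to
Aronszajn and Donoghue$^{15}$.

{\bf Lemma 5.1}: {\sl Let $A$ be a bounded self-adjoint operator on $\HH$ and $f$ a unit vector.
For $t\in\RR$ let $\sigma_t$ be the spectral measure of $f$ for $A_t=A+t|f\ra\la f|$.

(i) If a Borel set $Z$ has Lebesgue measure zero, then $\sigma_t(Z)=0$ for almost every $t$.

(ii) For every $t$, the restriction of $\sigma_t$ to
$D=\{\lambda:\int(s-\lambda)^{-2}\sigma_0(ds)<\infty\}$ is pure point.}

{\bf Proof}: For $\Im w>0$ let $F_t(w)=\la f,(A_t-w)^{-1}f\ra$. By the resolvent identity,
$$
F_t=\frac{F_0}{1+tF_0}=\frac1{t+1/F_0}.
$$
As $\Im(1/F_0)<0$, we have $\int_\RR\Im F_t(w)\,dt=\pi$. The measure $\int\sigma_t\,dt$ thus has
the same Poisson integral as Lebesgue measure and so is equal to it. This gives (i).

By the differentiation theorem for measures, for $\sigma_t$-almost every $\lambda$,
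$$
\liminf_{\epsilon\downarrow0}\Im F_t(\lambda+i\epsilon)\ge
\liminf_{\epsilon\downarrow0}\frac{\sigma_t([\lambda-\epsilon,\lambda+\epsilon])}{2\epsilon}>0 .
$$
Let such a $\lambda$ lie in $D$. By the spectral theorem
$\phi=\lim_{\epsilon\downarrow0}(A-\lambda-i\epsilon)^{-1}f$ exists, $(A-\lambda)\phi=f$, and
$F_0(\lambda+i0)=\la f,\phi\ra$ is real. Then $1+t\la f,\phi\ra=0$, since otherwise
$\Im F_t(\lambda+i\epsilon)$ would tend to zero. This says that $(A_t-\lambda)\phi=0$. So
$\lambda$ lies in the countable set of eigenvalues of $A_t$, which gives (ii).\qed

Let $\kappa>\kappa_0$ and fix a configuration. For $n\in I$ let $\sigma^{(n)}$ be the spectral
measure of $f_{\zeta_n}$ for $H$, and let
$$
H^{(n)}=H-\omega_n|f_{\zeta_n}\ra\la f_{\zeta_n}|
$$
be the Hamiltonian of the configuration with $\zeta_n$ removed. Let $Z_n$ be the set of real
$\lambda$ which either are eigenvalues of $H^{(n)}$ or satisfy
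\begin{equation}\label{bad}
\liminf_{k\to\infty}N_{\zeta_n}\big((H^{(n)}-\lambda-i/k)^{-1}f_{\zeta_n}\big)=\infty .
\end{equation}
These conditions are jointly measurable in $(\omega,\zeta,\lambda)$. Indeed, the resolvent is
strongly continuous in these variables, the supremum in (\ref{norm}) may be taken over a
countable dense set, and the eigenprojection of $H^{(n)}$ at $\lambda$ is the strong limit of
$-(i/k)(H^{(n)}-\lambda-i/k)^{-1}$.

By Theorem 3.4 for $H^{(n)}$ and Fatou's lemma, (\ref{bad}) has probability zero for each
$\lambda\ne0$. There are only countably many eigenvalues, so by Fubini's theorem $Z_n$ almost
surely has Lebesgue measure zero. Now $Z_n$ does not depend on $\omega_n$, and $\omega_n$ has a
density. Lemma 5.1(i), with $A=H^{(n)}$ and $f=f_{\zeta_n}$, therefore shows that almost surely
\begin{equation}\label{good}
\sigma^{(n)}(Z_n)=0\qquad\text{for all }n\in I .
\end{equation}
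By Fubini's theorem again, this remains true if $\zeta$ is random and independent of $\omega$.
We finish by showing that (\ref{good}) implies (b) and (c).

If $\lambda\notin Z_n$ then, since $\|\cdot\|\le C_\kappa N_{\zeta_n}(\cdot)$, the norms
$\|(H^{(n)}-\lambda-i/k)^{-1}f_{\zeta_n}\|$ do not tend to infinity. By monotone convergence
$\lambda$ lies in the set $D$ of Lemma 5.1(ii). Hence, by (\ref{good}), $\sigma^{(n)}$ is pure
point. Thus every $f_{\zeta_n}$ belongs to the closed span of the eigenfunctions of $H$. A vector
orthogonal to all the $f_{\zeta_n}$ is in the kernel of $H$. This proves (b).

Let $H\psi=\lambda\psi$ with $\lambda\ne0$ and $\psi\ne0$. Then $\la f_{\zeta_n},\psi\ra\ne0$ for
some $n$. So $\sigma^{(n)}(\{\lambda\})>0$, and $\lambda\notin Z_n$ by (\ref{good}). In
particular $\lambda$ is not an eigenvalue of $H^{(n)}$, and the spectral theorem gives
$$
\psi=\lim_{k\to\infty}(H^{(n)}-\lambda-i/k)^{-1}(H^{(n)}-\lambda)\psi
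=-\omega_n\la f_{\zeta_n},\psi\ra\lim_{k\to\infty}(H^{(n)}-\lambda-i/k)^{-1}f_{\zeta_n}.
$$
Since (\ref{bad}) fails and $N_{\zeta_n}$ is lower semicontinuous, $N_{\zeta_n}(\psi)<\infty$.
By (\ref{repr}), and since $2m=\kappa/300$, this is the decay stated in (c). Finally, if
$\lambda$ were degenerate, its eigenspace would contain a non-zero vector orthogonal to
$f_{\zeta_n}$. That vector would be an eigenfunction of $H^{(n)}$ with eigenvalue $\lambda$, which
is impossible. This proves (c) and, together with Lemma 3.3, Theorem 3.1.\qed

\section*{References}

\noindent $^1$ T. C. Dorlas, N. Macris, J. V. Pul\'e, Helv. Phys. Acta {\bf 68}, 330 (1995);
J. Math. Phys. {\bf 37}, 1574 (1996).

\noindent $^2$ J. M. Combes, P. D. Hislop, Commun. Math. Phys. {\bf 177}, 603 (1996).

\noindent $^3$ W.-M. Wang, J. Funct. Anal. {\bf 146}, 1 (1997).

\noindent $^4$ T. C. Dorlas, N. Macris, J. V. Pul\'e, J. Stat. Phys. {\bf 87}, 847 (1997).

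\noindent $^5$ T. C. Dorlas, N. Macris, J. V. Pul\'e, Commun. Math. Phys. {\bf 204}, 367 (1999);
arXiv:math-ph/9904035.

\noindent $^6$ M. Aizenman, S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).

\noindent $^7$ J. V. Pul\'e, M. Scrowston: {\sl The spectrum of a magnetic Schr\"odinger operator
with randomly located delta impurities}, arXiv:math-ph/9904031 (1999).

\noindent $^8$ M. Scrowston, Ph.D. thesis, National University of Ireland, Dublin (1999), as
cited in Ref.~7.

\noindent $^9$ H. von Dreifus, A. Klein, Commun. Math. Phys. {\bf 124}, 285 (1989).

\noindent $^{10}$ S. A. Avdonin, S. A. Ivanov, St. Petersburg Math. J. {\bf 13}, 339 (2002).

\noindent $^{11}$ A. Elgart, M. Shamis, S. Sodin, J. Eur. Math. Soc. {\bf 16}, 909 (2014);
arXiv:1201.2211.

\noindent $^{12}$ B. Simon, T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986).

\noindent $^{13}$ F. Delyon, Y. L\'evy, B. Souillard, Commun. Math. Phys. {\bf 100}, 463 (1985).

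\noindent $^{14}$ B. Simon, Rev. Math. Phys. {\bf 6}, 1183 (1994).

\noindent $^{15}$ N. Aronszajn, Amer. J. Math. {\bf 79}, 597 (1957); W. Donoghue, Commun. Pure
Appl. Math. {\bf 18}, 559 (1965).

\end{document}
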